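# The rational CMV representation by counting dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Velázquez proved that multiplication by $z$, written in a basis of orthogonal rational functions on the unit circle, is an operator Möbius transform of a five-diagonal unitary (CMV) matrix. We derive this from one elementary identity and a dimension count, assuming no result about orthogonal rational functions or operator Möbius maps. The rational Szegő recurrence, from which the earlier proofs start, comes out as a by-product. We also recover the Hessenberg representation and the description of zeros as eigenvalues, and we extend both representations to poles that approach the circle.

## 1. The theorem and its earlier proofs

### Notation

Let $\mu$ be a probability measure with infinite support on the unit circle $\mathbb T$, and let $T$ be multiplication by $z$ on $L^2_\mu$. All functions are regarded as functions on $\mathbb T$. Distinct rational functions without poles on $\mathbb T$ are distinct in $L^2_\mu$.

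Fix $\alpha_1,\alpha_2,\dots$ in the open unit disk $\mathbb D$, put $\alpha_0=0$, and write
$$
\varpi_n=1-\bar\alpha_nz,\qquad \zeta_n=\frac{z-\alpha_n}{\varpi_n},\qquad \eta_n=\sqrt{1-|\alpha_n|^2},
$$
$$
\pi_n=\varpi_1\cdots\varpi_n,\qquad B_n=\zeta_1\cdots\zeta_n,\qquad b_n=\prod_{1\le k\le n/2}\zeta_{2k}.
$$
Then $q_n=\pi_nb_n=\varpi_1(z-\alpha_2)\varpi_3(z-\alpha_4)\cdots$ has $n$ factors. With $\mathcal P_n$ the polynomials of degree at most $n$, we have two increasing chains of spaces of dimension $n+1$:
$$
\mathcal L_n=\mathcal P_n/\pi_n,\qquad \mathcal M_n=\mathcal P_n/q_n .
$$
The first has poles $1/\bar\alpha_1,1/\bar\alpha_2,\dots$. The second has the alternating poles $1/\bar\alpha_1,\alpha_2,1/\bar\alpha_3,\alpha_4,\dots$.

The *orthogonal rational functions* are unit vectors $\phi_n\in\mathcal L_n\ominus\mathcal L_{n-1}$ and $\chi_n\in\mathcal M_n\ominus\mathcal M_{n-1}$, with $\phi_0=\chi_0=1$. Put $\phi_n^*=B_n\overline{\phi_n}$. Their phases, and parameters $a_n\in\mathbb D$ with $\rho_n=\sqrt{1-|a_n|^2}$, are fixed by
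$$
\begin{pmatrix}\phi_n\\ \phi_n^*\end{pmatrix}
=\frac{\eta_n\varpi_{n-1}}{\rho_n\eta_{n-1}\varpi_n}
\begin{pmatrix}1&a_n\\ \bar a_n&1\end{pmatrix}
\begin{pmatrix}\zeta_{n-1}\phi_{n-1}\\ \phi_{n-1}^*\end{pmatrix},\tag{1}
$$
$$
\chi_n=\phi_n/b_n\quad(n\text{ odd}),\qquad \chi_n=\phi_n^*/b_n\quad(n\text{ even}).\tag{2}
$$
We do not assume that this normalization is possible. Its existence and uniqueness are proved in §3.2.

Coordinates in $\ell^2$ are numbered from $0$. Set
$$
\Theta_n=\begin{pmatrix}-a_n&\rho_n\\ \rho_n&\bar a_n\end{pmatrix},\qquad
C_o=\Theta_1\oplus\Theta_3\oplus\cdots,\qquad C_e=1\oplus\Theta_2\oplus\Theta_4\oplus\cdots .
$$
The CMV matrix is $C=C_oC_e$. Finally, let $A=\operatorname{diag}(\alpha_n)_{n\ge0}$, $\eta=\operatorname{diag}(\eta_n)_{n\ge0}$, and
$$
\tilde\zeta_A(K)=\eta^{-1}(K+A)(I+A^*K)^{-1}\eta .
$$

The main theorem of [1] is the following.

**Theorem 1** (Velázquez [1, Theorem 5.1]). *If $\sup_n|\alpha_n|<1$, then $(\chi_n)$ is an orthonormal basis of $L^2_\mu$, and the matrix of $T$ in this basis is $\tilde\zeta_A(C)$.*

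### Earlier proofs

The proof in [1] has four ingredients:

1. The recurrence (1), imported from [2, Theorem 4.1.3].
2. Its expansion into a five-term recurrence for $\chi_n$.
3. A diagonal similarity between the resulting non-unitary band matrix and $C$.
4. The Krein–Šmuljan calculus of operator Möbius maps [3], used to rewrite the recurrence and to show that $\tilde\zeta_A(C)$ is unitary.

Bultheel, Cruz-Barroso and Lasarow [4] extend the representation to any order of inner and outer poles, using $2\times2$ factors. They pass from Christoffel–Darboux formulas to the recurrence, then to a non-unitary matrix and a similarity. The theorem also underlies the MCMV matrices of [5]. We know of no earlier proof that does not start from the recurrence.

For $\alpha_n\equiv0$ the theorem is the CMV representation [6, 7]. In that case Watkins [6] obtained the factorization $C=C_oC_e$ without the recurrence. As Simon [8, §§2–3] explains, its blocks are changes of orthonormal basis in planes. This argument does not apply as it stands to rational functions, because in general $z\mathcal M_n$ lies in no $\mathcal M_m$.

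### What is new

The new observation is that the two sequences
$$
(1-\bar\alpha_nz)\chi_n/\eta_n\qquad\text{and}\qquad (z-\alpha_n)\chi_n/\eta_n
$$
are orthonormal bases of one space *for a different inner product*. In that inner product the polynomial argument works. This removes all four ingredients above, as well as the Christoffel–Darboux formulas.

Sections 2 and 3 contain the whole proof. They use only elementary Hilbert space geometry, the Neumann series, and the density of Laurent polynomials in $L^2_\mu$. From [1] we keep the correspondence (2) and the idea of deducing completeness from unitarity, and we prove both.

Section 4 recovers the companion results of [1]. Section 5 replaces $\sup|\alpha_n|<1$ by sharp divergence conditions. We have not found the matrix formula proved in that generality.

## 2. One identity

Let $(x_n)_{n\ge0}$ be any orthonormal sequence in $L^2_\mu$ with $x_0=1$, and let $X:\ell^2\to L^2_\mu$ be the isometry $Xc=\sum c_nx_n$. Define row vectors of functions $u,v$ by
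$$
u_n=\frac{(1-\bar\alpha_nz)\,x_n}{\eta_n},\qquad v_n=\frac{(z-\alpha_n)\,x_n}{\eta_n}=\zeta_nu_n .
$$
For finitely supported columns $c,d$, collecting the terms that contain $z$ gives
$$
vc-ud=TX\eta^{-1}(c+A^*d)-X\eta^{-1}(Ac+d).\tag{3}
$$

**Lemma A.** *If $vc=ud$, then $\|c\|=\|d\|$.*

*Proof.* The two terms on the right of (3) are equal, and $T$ and $X$ are isometries. So
$$
0=\sum_n\frac{|c_n+\bar\alpha_nd_n|^2-|\alpha_nc_n+d_n|^2}{1-|\alpha_n|^2}=\sum_n\bigl(|c_n|^2-|d_n|^2\bigr).\qquad\blacksquare
$$

**Lemma B.** *Suppose that $\sup|\alpha_n|<1$ and $v=uK$, where $K$ is an isometry of $\ell^2$ with finitely supported columns. Then $TX=X\tilde\zeta_A(K)$, and*
$$
(x_n)\text{ is complete}\iff \tilde\zeta_A(K)\text{ is unitary}\iff K\text{ is unitary}.
$$

*Proof.* Taking $d=Kc$ in (3) gives
$$
TXDc=XNc,\qquad\text{where } D=\eta^{-1}(I+A^*K),\quad N=\eta^{-1}(K+A).\tag{4}
$$
Since $\|A\|<1$, both $D$ and $N$ are bounded and $D$ is invertible. Hence $TX=XU$ with $U=ND^{-1}=\tilde\zeta_A(K)$.

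Thus $U$ is an isometry, and it is unitary exactly when $T(\operatorname{ran}X)=\operatorname{ran}X$. As $1\in\operatorname{ran}X$ and Laurent polynomials are dense, this happens exactly when $\operatorname{ran}X=L^2_\mu$.

Also, $U$ is invertible exactly when $K+A$ is. The product $K^*(K+A)=I+K^*A$ is invertible, so this happens exactly when $K^*$ is invertible. ∎

## 3. Proof of Theorem 1

### 3.1. The dimension count

Take $x_n=\chi_n$, with phases still to be chosen. Put $\mathcal W_{-1}=\{0\}$ and $\mathcal W_0=\mathbb Cv_0=\mathbb Cz$. For $n\ge1$ put
$$
\mathcal W_n=\operatorname{span}\{u_k,v_k:k<n\}=\mathcal M_{n-1}+z\mathcal M_{n-1}=\mathcal P_n/q_{n-1}.
$$
Here we used that $u_k,v_k$ have the same span as $\chi_k,z\chi_k$. The spaces $\mathcal W_n$ increase, and $\dim\mathcal W_n=n+1$. Cancelling the last factor of $q_n$ shows that
$$
u_n\in\mathcal W_n\quad(n\text{ odd}),\qquad v_n\in\mathcal W_n\quad(n\text{ even}).\tag{5}
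$$

The $u_k$ are linearly independent, by Lemma A with $c=0$. So $u_0,\dots,u_n$ is a basis of $\mathcal W_n$ for odd $n$. **Give $\bigcup_n\mathcal W_n$ the inner product in which the $u_k$ are orthonormal.** It does not depend on the phases of the $\chi_k$.

Every finite combination $vc$ equals some $ud$, so by Lemma A its new norm is $\|c\|$. Thus the $v_k$ are orthonormal too, and $v_0,\dots,v_n$ is an orthonormal basis of $\mathcal W_n$ for even $n$.

Let $w_0=v_0$, and let $w_n$ be a unit vector of $\mathcal W_n\ominus\mathcal W_{n-1}$ in the new inner product. The plane $\mathcal W_n\ominus\mathcal W_{n-2}$ now has two orthonormal bases. Hence there are unitary $2\times2$ matrices $\Theta_n$ with
$$
\begin{aligned}
(w_{n-1},w_n)&=(u_{n-1},u_n)\,\Theta_n&&(n\text{ odd}),\\
(v_{n-1},v_n)&=(w_{n-1},w_n)\,\Theta_n&&(n\text{ even}).
\end{aligned}\tag{6}
$$

If $\Theta_n$ were diagonal, (5) and (6) would put both $u_{n-1}$ and $v_{n-1}$ in $\mathcal W_{n-1}$, forcing $\mathcal W_n=\mathcal W_{n-1}$. So its off-diagonal entries, which have equal modulus, are nonzero. The phase of $\chi_n$ controls one of them and the phase of $w_n$ controls the other.

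Choose these phases, successively for $n=1,2,\dots$, to make both entries positive. Unitarity then gives
$$
\Theta_n=\begin{pmatrix}-a_n&\rho_n\\ \rho_n&\bar a_n\end{pmatrix}\qquad\text{for some }a_n\in\mathbb D .
$$

Equations (6) say that $w=uC_o$ and $v=wC_e$. So $v=uC$. By Lemma B, $(\chi_n)$ is complete and $T$ has the matrix $\tilde\zeta_A(C)$.

### 3.2. The normalization

It remains to check that these phases and these $a_n$ are the ones specified by (1) and (2).

*Formula (2).* On $\mathbb T$ we have $z\overline{\varpi_j}=\zeta_j\varpi_j$. So $B_n\overline{(p/\pi_n)}=z^n\bar p/\pi_n$ for $p\in\mathcal P_n$, and therefore
$$
\mathcal M_n=\mathcal L_n/b_n=(B_n/b_n)\,\overline{\mathcal L_n}.
$$
In passing from $n-1$ to $n$, the factor $b_n$ is unchanged if $n$ is odd, and $B_n/b_n$ is unchanged if $n$ is even. Conjugation and multiplication by unimodular functions preserve norms and orthogonality in $L^2_\mu$. Hence (2) is a bijection between the possible choices of $\phi_n$ and of $\chi_n$. Let $\phi_n$ correspond to the $\chi_n$ chosen in §3.1.

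*Formula (1).* Put
$$
(f_n,g_n)=b_n\,(u_n,\,w_n)\quad(n\text{ odd}),\qquad (f_n,g_n)=b_n\,(w_n/\zeta_n,\,u_n)\quad(n\text{ even}).
$$
Then $f_0=g_0=1$. Multiplied by $b_{n-1}$, both lines of (6) become
$$
(\zeta_{n-1}f_{n-1},\,g_n)=(g_{n-1},\,f_n)\,\Theta_n,\tag{7}
$$
or equivalently
$$
\rho_nf_n=\zeta_{n-1}f_{n-1}+a_ng_{n-1},\qquad \rho_ng_n=\bar a_n\zeta_{n-1}f_{n-1}+g_{n-1}.\tag{8}
$$
Conjugate the first equation, multiply it by $\zeta_0\cdots\zeta_{n-1}$, and compare with the second. By induction,
$$
g_n=\zeta_0\cdots\zeta_{n-1}\overline{f_n}.
$$
The pair $(\varpi_n/\eta_n)(\phi_n,\phi_n^*)$ satisfies the same relation, because $z\overline{\varpi_n}=\zeta_n\varpi_n$. By (2), it agrees with $(f_n,g_n)$ in one component. Therefore
$$
(f_n,g_n)=(\varpi_n/\eta_n)\,(\phi_n,\phi_n^*),\tag{9}
$$
and (8) is exactly (1).

*Uniqueness.* The functions $g_{n-1},f_n$ are linearly independent, being $b_{n-1}$ times a basis of a plane. So, given $\phi_{n-1}$, the first equation of (8) can hold for only one $a_n$ and one phase of $\phi_n$. This completes the proof of Theorem 1. ∎

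The hypothesis $\sup|\alpha_n|<1$ was used only to apply Lemma B. The identity $v=uC$ and equations (7)–(9) hold for every sequence in $\mathbb D$.

## 4. Companion results

### The Hessenberg representation

Let $G_n$ act as $\Theta_n$ on coordinates $n-1,n$ and as the identity elsewhere. The isometric Hessenberg matrix $H=G_1G_2\cdots$ is defined by $He_n=G_1\cdots G_{n+1}e_n$. Let $\mathcal L$ and $\mathcal P$ be the closures in $L^2_\mu$ of $\bigcup\mathcal L_n$ and $\bigcup\mathcal P_n$. Let $\mu'$ be the density of the absolutely continuous part of $\mu$.

**Theorem 2** ([1, Theorem 4.1]). *If $\sup|\alpha_n|<1$, then $\mathcal L$ is $T$-invariant and $T|_{\mathcal L}$ has the matrix $\tilde\zeta_A(H)$ in the basis $(\phi_n)$. Moreover,*
$$
\mathcal L=L^2_\mu\iff\mathcal P=L^2_\mu\iff\log\mu'\notin L^1\iff(a_n)\notin\ell^2\iff\tilde\zeta_A(H)\text{ is unitary}.
$$

*Proof.* We use intermediate bases, as in the polynomial case [8, §10], [9]. Since $f_0=g_0$, repeated use of (7) gives
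$$
(f_0,f_1,\dots)\,G_1\cdots G_n=(\zeta_0f_0,\dots,\zeta_{n-1}f_{n-1},\,g_n,\,f_{n+1},\dots).
$$
By (9), this gives $v=uH$ for $x_n=\phi_n$. Lemma B yields the invariance and the matrix. It also shows that $\mathcal L=L^2_\mu$, unitarity of $\tilde\zeta_A(H)$, and unitarity of $H$ are equivalent.

The vector $r_n=G_1\cdots G_ne_n$ completes $He_0,\dots,He_{n-1}$ to an orthonormal basis of $\mathbb C^{n+1}$. It satisfies $r_0=e_0$ and $r_n=\rho_nr_{n-1}+\bar a_ne_n$. Hence, with $a_0=1$,
$$
\operatorname{dist}(e_k,\operatorname{ran}H)=\lim_n|\langle e_k,r_n\rangle|=|a_k|\prod_{j>k}\rho_j .
$$
So $H$ is unitary exactly when $\prod\rho_j=0$, that is, when $(a_n)\notin\ell^2$.

Invariance gives $\mathcal P\subset\mathcal L$. Each $\phi_n$ is the uniform limit on $\mathbb T$ of its Taylor polynomials, so $\mathcal L=\mathcal P$. The remaining equivalence, $\mathcal P=L^2_\mu\iff\log\mu'\notin L^1$, is the classical Szegő–Kolmogorov–Krein theorem on polynomials [10], which [1] also quotes. ∎

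### The spectral measure

Let $(x,K)=(\chi,C)$, or $(x,K)=(\phi,H)$ when $\mathcal L=L^2_\mu$, and put $U=\tilde\zeta_A(K)$. Then $X$ is a unitary equivalence between $U$ and $T$ with $Xe_0=1$. So $\mu$ is the spectral measure of $U$ at $e_0$, and the spectrum of $U$ is $\operatorname{supp}\mu$. The eigenvalues of $U$ are simple and are the atoms of $\mu$.

At an atom $\lambda$, an eigenvector is $X^*\mathbf 1_{\{\lambda\}}=\mu(\{\lambda\})\bigl(\overline{x_n(\lambda)}\bigr)_n$. Parseval's identity gives $\mu(\{\lambda\})^{-1}=\sum|x_n(\lambda)|^2$.

Conversely, suppose that the row $(x_n(\lambda))$ lies in $\ell^2$. Evaluating (4) at $\lambda$ shows that it is a left eigenvector of the unitary matrix $U$ with eigenvalue $\lambda$. So $\lambda$ is an atom. This recovers [1, Theorems 4.2 and 5.4].

### Zeros

For $K\in\{C,H\}$ and $|t|\le1$, let $K_n(t)$ be the leading $n\times n$ block of $K$ with $a_n$ replaced by $t$. Let $A_n$ be the leading $n\times n$ block of $A$.

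**Proposition 3.** *Let $(\alpha_k)$ be any sequence in $\mathbb D$, let $|\tau|\le1$, and put $t=(a_n+\tau)/(1+\bar a_n\tau)$. The characteristic polynomial of $\tilde\zeta_{A_n}(K_n(t))$ is a constant multiple of $\pi_n(\phi_n+\tau\phi_n^*)$.*

The cases $\tau=0$ and $|\tau|=1$ give the zeros of the orthogonal and para-orthogonal functions, with multiplicities, as in [1, Theorems 4.5, 4.6, 5.8, 5.9]. That such spectra do not depend on the order of the factors $G_j$ is observed in [4].

*Proof.* Let $Z_n=\operatorname{diag}(\zeta_0,\dots,\zeta_{n-1})$ and $\Delta_n(t)=\det(Z_n-K_n(t))$. We have
$$
z\bigl(I+A_n^*K_n(t)\bigr)-\bigl(K_n(t)+A_n\bigr)=(I-zA_n^*)\bigl(Z_n-K_n(t)\bigr).
$$
So the characteristic polynomial is a constant multiple of $\pi_{n-1}\Delta_n(t)$. By (8) and (9), it suffices to prove, for $z\in\mathbb T$ and all $|t|\le1$, that
$$
\Delta_n(t)=\rho_1\cdots\rho_{n-1}\,(\zeta_{n-1}f_{n-1}+t\,g_{n-1}).\tag{10}
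$$

For $n=1$ both sides equal $z+t$. In general, $K_n(t)$ is the product of $G_1,\dots,G_{n-1}$ and $\operatorname{diag}(1,\dots,1,-t)$, in the order in which $G_1,\dots,G_n$ occur in $K$. The diagonal factor commutes with $G_1,\dots,G_{n-2}$. So for $n\ge2$ there are matrices $P,Q$ with
$$
K_n(t)=(P\oplus1)(I\oplus S)(Q\oplus1),\qquad K_{n-1}(s)=P\operatorname{diag}(1,\dots,1,-s)\,Q,
$$
where $S$ is $\Theta_{n-1}\operatorname{diag}(1,-t)$ or its transpose.

The last diagonal entry of $Z_n-K_n(t)$ is $\delta=\zeta_{n-1}+t\bar a_{n-1}\ne0$. Its Schur complement is $Z_{n-1}-K_{n-1}(s)$, where
$$
s=a_{n-1}+t\rho_{n-1}^2/\delta=(a_{n-1}\zeta_{n-1}+t)/\delta,\qquad |s|\le1 .
$$
Thus $\Delta_n(t)=\delta\,\Delta_{n-1}(s)$. By (8),
$$
\delta\,(\zeta_{n-2}f_{n-2}+s\,g_{n-2})=\rho_{n-1}(\zeta_{n-1}f_{n-1}+t\,g_{n-1}),
$$
and (10) follows by induction. ∎

## 5. Poles that approach the circle

When $\sup|\alpha_n|=1$, the matrix $\eta^{-1}$ is unbounded. The matrices $D,N$ of (4) still act on the space $\mathcal F$ of finitely supported sequences. Identity (4) holds on $\mathcal F$ for $(x,K)=(\chi,C)$ and for $(x,K)=(\phi,H)$.

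It gives $\|Dc\|=\|Nc\|$. Since $D-A^*N=\eta$, it follows that $D$ is injective on $\mathcal F$. So
$$
ND^{-1}=\eta^{-1}(K+A)(I+A^*K)^{-1}\eta
$$
is an isometry from $D\mathcal F$ onto $N\mathcal F$. Define $\tilde\zeta_A(K)$ to be its closure. This agrees with the earlier definition when $\sup|\alpha_n|<1$.

**Theorem 4.**

*(a) If $\sum(1-|\alpha_n|)=\infty$, then $\mathcal L$ is $T$-invariant and $T|_{\mathcal L}$ has the matrix $\tilde\zeta_A(H)$ in the basis $(\phi_n)$.*

*(b) If $\sum(1-|\alpha_{2k-1}|)=\sum(1-|\alpha_{2k}|)=\infty$, then the conclusion of Theorem 1 holds.*

*For Lebesgue measure, each hypothesis is also necessary.*

The invariance in (a) is known from [2, Theorem 7.2.2], and the completeness in (b) is [1, Proposition 5.3]. We use neither.

*Proof.* If $D\mathcal F$ is dense, (4) gives $TX=X\tilde\zeta_A(K)$ on all of $\ell^2$. If $N\mathcal F$ is dense as well, then $\tilde\zeta_A(K)$ is unitary, and completeness follows as in Lemma B.

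So let $y\in\ell^2$ be a row with $yD=0$ or, in case (b), with $yN=0$. We must show that $y=0$. Put $\xi=y\eta^{-1}$. The equation becomes $\xi=\omega R$, as follows.

| Equation | $\omega$ | $R$ | Admissible $m$ |
|---|---|---|---|
| $yD=0$, $K=H$ | $-\xi A^*$ | $H$ | all |
| $yD=0$, $K=C$ | $-\xi A^*$ | $C$ | odd |
| $yN=0$, $K=C$ | $-\xi A$ | $C^*$ | even |

For admissible $m$, columns $0,\dots,m-1$ of $R$ are orthonormal and supported in rows $0,\dots,m$. Bessel's inequality gives $\sum_{n<m}|\xi_n|^2\le\sum_{n\le m}|\omega_n|^2$. Therefore
$$
\sum_{n\le m}|y_n|^2=\sum_{n\le m}\bigl(|\xi_n|^2-|\omega_n|^2\bigr)\le|\xi_m|^2=\frac{|y_m|^2}{1-|\alpha_m|^2}.
$$
If $y\neq0$, then $1-|\alpha_m|=O(|y_m|^2)$ along the admissible $m$. This contradicts the hypothesis, and proves (a) and (b).

Now let $\mu$ be Lebesgue measure. Suppose that one of the three sums converges, and let $B$ be the Blaschke product with the corresponding zeros. The mean value property gives the following.

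- For the full sum, $zB\perp\mathcal L_n$ for all $n$. Then $\mathcal L$ does not contain $\mathcal P=H^2$, so it is not invariant.
- For the odd sum, $zB\perp(B_n/b_n)\overline{\mathcal L_n}=\mathcal M_n$ for all $n$, so $(\chi_n)$ is incomplete.
- For the even sum, $\overline{zB}\perp\mathcal L_n/b_n=\mathcal M_n$ for all $n$, so $(\chi_n)$ is again incomplete. ∎

## References

1. L. Velázquez, *Spectral methods for orthogonal rational functions*, J. Funct. Anal. 254 (2008), 954–986. Theorem numbers refer to arXiv:0704.3456.
2. A. Bultheel, P. González-Vera, E. Hendriksen, O. Njåstad, *Orthogonal Rational Functions*, Cambridge University Press, 1999.
3. M. G. Krein, Yu. L. Šmuljan, *On linear-fractional transformations with operator coefficients*, Amer. Math. Soc. Transl. (2) 103 (1974), 125–152.
4. A. Bultheel, R. Cruz-Barroso, A. Lasarow, *Orthogonal rational functions on the unit circle with prescribed poles not on the unit circle*, SIGMA 13 (2017), 090; arXiv:1707.09748.
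5. J. S. Christiansen, B. Eichinger, T. VandenBoom, *Finite-gap CMV matrices: periodic coordinates and a magic formula*, arXiv:1902.05850.
6. D. S. Watkins, *Some perspectives on the eigenvalue problem*, SIAM Rev. 35 (1993), 430–471.
7. M. J. Cantero, L. Moral, L. Velázquez, *Five-diagonal matrices and zeros of orthogonal polynomials on the unit circle*, Linear Algebra Appl. 362 (2003), 29–56.
8. B. Simon, *CMV matrices: five years after*, arXiv:math/0603093.
9. R. Cruz-Barroso, S. Delvaux, *Orthogonal Laurent polynomials on the unit circle and snake-shaped matrix factorizations*, arXiv:0712.2738.
10. B. Simon, *Orthogonal Polynomials on the Unit Circle, Part 1: Classical Theory*, American Mathematical Society, 2005.
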